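\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator\ubd{{\sf unbounded}}
\DeclareMathOperator\onto{{\sf onto}}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\otp{otp}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\pos{Pos}
\DeclareMathOperator\lh{lh}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\smallfrown}
\newcommand\J{\mathcal J^\kappa_\kappa}
\newcommand\ns{\textup{NS}}
\newcommand\bd{\textup{bd}}

\title[Onto colourings without cardinal arithmetic]{Sierpi\'nski's onto mapping principle\\ without cardinal arithmetic}
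\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03E02; Secondary 03E35, 03E55}

\begin{document}
\begin{abstract}
Inamdar and Rinot proved that a regular uncountable cardinal $\kappa$ that is not weakly compact in $L$ has $\kappa$ many decompositions such that any positive set of any $\kappa$-complete uniform ideal is cut by one of them into pieces, $\kappa$ many of which are positive. We show that if $\kappa$ is moreover a successor cardinal above $\aleph_1$, then \emph{all} of the pieces can be made positive, for \emph{all but boundedly many} of the decompositions. This conclusion was previously obtained from an instance of the generalised continuum hypothesis or from guessing principles.

At inaccessible cardinals, their optimal hypothesis, a nontrivial $C$-sequence, is shown to suffice for shattering fewer than $\kappa$ many sets at once, with any prescribed bounded set of pieces positive. Consistently, it does not suffice for making all pieces positive.
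\end{abstract}
\maketitle

\section{Introduction}
In what follows, $\kappa$ is a regular uncountable cardinal, and $\J$ is the collection of all $\kappa$-complete ideals over $\kappa$ that include the ideal $J^{\bd}[\kappa]$ of bounded sets. Further notation is collected in Subsection~\ref{notation}.

A colouring $c:[\kappa]^2\rightarrow\kappa$ may be read as a list of $\kappa$ many decompositions, one for each row $\eta<\kappa$. The pieces of a set $B$ that are positive for an ideal $J$ are recorded by
$$\pos_c(\eta,B,J):=\{\tau<\kappa\mid\{\beta\in B\setminus(\eta+1)\mid c(\eta,\beta)=\tau\}\in J^+\}.$$

\begin{defn}[\cite{IR1,IR2}]\leavevmode
\begin{itemize}
\item $\ubd^+(\J,\kappa)$ holds if some upper-regressive $c:[\kappa]^2\rightarrow\kappa$ has, for all $J\in\J$ and $B\in J^+$, a row $\eta$ with $|\pos_c(\eta,B,J)|=\kappa$;
\item $\onto^+(\J,\kappa)$ holds if some $c:[\kappa]^2\rightarrow\kappa$ has, for all such $J$ and $B$, a row $\eta$ with $\pos_c(\eta,B,J)=\kappa$;
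\item $\onto^+([\kappa]^\kappa,\J,\kappa)$ holds if, in addition, such a row can be found in every $A\in[\kappa]^\kappa$, that is, if all but boundedly many rows will do.
\end{itemize}
\end{defn}

The first principle holds at successor cardinals by Ulam \cite{Ulam}, and at cardinals with a stationary set not reflecting at regulars by Hajnal \cite{Haj}. The first main theorem of Inamdar and Rinot's paper \cite{IR2} states that it holds iff $\kappa$ admits a nontrivial $C$-sequence. In particular, it holds unless $\kappa$ is weakly compact in $L$.

The other two principles go back to Sierpi\'nski \cite{Sie}, and have so far been obtained from hypotheses of a different nature. The third follows from $\kappa=\lambda^+=2^\lambda$, from the stick principle at a successor cardinal, and from a proxy principle that entails $\kappa^{<\kappa}=\kappa$ \cite[2.10, 2.11 and 5.14]{IR2}. The second also follows from $\diamondsuit(T)$ for a set $T$ not reflecting at regulars (\cite[Theorem~C]{IR1} with \cite[Theorem~4.1]{IR2}), and from $\kappa=\mathfrak b_\lambda=\lambda^+$ together with the corresponding principle at $\lambda$ \cite[Corollary~6.4]{IR2}. Each of these hypotheses involves a guessing principle or the smallness of a cardinal characteristic. At $\aleph_1$ some hypothesis is needed: by a result of Larson \cite{Lar} (see \cite[\S1]{IR1}), $\onto^+(\mathcal J^{\aleph_1}_{\aleph_1},\aleph_1)$ may fail.

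Our main result is that at all other successor cardinals, incompactness alone yields the strongest of the three principles.

\begin{mainthm}\label{thma}
Suppose that $\kappa=\lambda^+$ for an uncountable cardinal $\lambda$, and that either $\square(\kappa)$ holds or $E^\kappa_{\neq\cf(\lambda)}$ has a nonreflecting stationary subset. Then $\onto^+([\kappa]^\kappa,\J,\kappa)$ holds.

In particular, it holds for every successor cardinal $\kappa\ge\aleph_2$ that is not weakly compact in $L$.
\end{mainthm}

Thus the conclusion holds at all successor cardinals above $\aleph_1$ in every cardinal-preserving extension of $L$, whatever the continuum function is there.

Next, we turn to inaccessible cardinals. The second main theorem of \cite{IR2} derives, from Hajnal's hypothesis, the disjoint refinement principle $\onto^{++}(\J,\theta)$ for all $\theta<\kappa$. This principle asks for a colouring $c:[\kappa]^2\rightarrow\theta$ that has, for every $J\in\J$ and all $J$-positive sets $\langle B_\tau\mid\tau<\theta\rangle$, a row $\eta$ with $\tau\in\pos_c(\eta,B_\tau,J)$ for all $\tau<\theta$. From a nontrivial $C$-sequence, it is obtained there under additional assumptions such as $\kappa\nrightarrow[\kappa;\kappa]^2_\omega$ or $\cf([\kappa]^\theta,{\s})=\kappa$ \cite[Corollaries 4.19 and 5.6]{IR2}. The next result removes these assumptions. At inaccessibles, it strengthens both of the theorems just quoted.

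\begin{mainthm}\label{thmb}
For a weakly inaccessible cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa$ admits a nontrivial $C$-sequence;
\item there is an upper-regressive $c:[\kappa]^2\rightarrow\kappa$ such that, whenever $\theta<\kappa$, $J_i\in\J$ and $B_i\in J_i^+$ for $i<\theta$, there is a single $\eta<\kappa$ for which each of the sets $\pos_c(\eta,B_i,J_i)$ has size $\kappa$ and includes $\theta$.
\end{enumerate}
In particular, (1) implies $\onto^{++}(\J,\theta)$ for all $\theta<\kappa$.
\end{mainthm}

By \cite[Proposition~2.6]{IR2}, no colouring handles $\kappa$ many sets at once. The natural common extension of Theorems \ref{thma} and \ref{thmb} would be that $\onto^+(\J,\kappa)$ holds whenever $\kappa\ge\aleph_2$ admits a nontrivial $C$-sequence. This is consistently false, even under Hajnal's hypothesis, which every non-Mahlo inaccessible satisfies.

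\begin{mainthm}\label{thmc}
Relative to a supercompact cardinal, it is consistent that $\kappa$ is strongly inaccessible and not Mahlo, and for every $c:[\kappa]^2\rightarrow\kappa$ there is a stationary $B\s\kappa$ such that $c[\{\eta\}\circledast B]\neq\kappa$ for all $\eta<\kappa$.
\end{mainthm}

We do not settle whether the conclusion of Theorem~\ref{thma} holds in \textsf{ZFC} at every successor cardinal above $\aleph_1$. Note that it implies $\kappa\nrightarrow[\kappa;\kappa]^2_\kappa$, so that this would in particular answer the classical question of whether $\lambda^+\nrightarrow[\lambda^+]^2_{\lambda}$ holds for every singular $\lambda$.

\subsection{Organization of this paper}
Section~\ref{walks} collects the tools common to Theorems \ref{thma} and \ref{thmb}.

Section~\ref{successors} proves Theorem~\ref{thma}. Labelling the steps of a walk and colouring the resulting words is a method of Shelah \cite{Sh572}, which Rinot \cite{Rin} adapted to $\square(\kappa)$-sequences. The new step is Lemma~\ref{key}, which uses two different cofinalities to pass $\lambda$ many values through a single ordinal with a uniform bound on the lower traces.

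Section~\ref{inaccessibles} proves Theorem~\ref{thmb}.

Section~\ref{failure} proves Theorem~\ref{thmc}, using Radin forcing.

\subsection{Notation and conventions}\label{notation}
Our notation is that of \cite{IR2}, whose results are numbered as in the version of December 17, 2023. We write $E^\kappa_\theta$ for the set of limit ordinals below $\kappa$ of cofinality $\theta$, and similarly $E^\kappa_{\neq\theta}$. For sets of ordinals $A$ and $B$, $A\circledast B$ is $\{(\eta,\beta)\in A\times B\mid\eta<\beta\}$, and $\acc(A)$ is the set of nonzero $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha$. If $A$ has no maximum, $\acc^+(A)$ is the set of nonzero $\alpha<\sup(A)$ with $\sup(A\cap\alpha)=\alpha$. A colouring $c$ is \emph{upper-regressive} if always $c(\eta,\beta)<\beta$.

A \emph{$C$-sequence} $\langle C_\gamma\mid\gamma<\kappa\rangle$ consists of closed sets $C_\gamma\s\gamma$ with $\sup(C_\gamma)=\sup(\gamma)$. It is \emph{trivial} if there is a club in $\kappa$ each of whose proper initial segments is included in some $C_\gamma$ \cite[Definition~6.3.1]{TodW}. It is a \emph{$\square(\kappa)$-sequence} if $C_\gamma\cap\delta=C_\delta$ whenever $\delta\in\acc(C_\gamma)$, and it has no \emph{thread}, that is, no club $C\s\kappa$ with $C\cap\delta=C_\delta$ for all $\delta\in\acc(C)$. By \cite{TodA}, $\square(\kappa)$ holds unless $\kappa$ is weakly compact in $L$.

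\section{Walks along a nontrivial $C$-sequence}\label{walks}
Fix a $C$-sequence $\vec C$ over $\kappa$. For $\eta\le\beta<\kappa$, Todor\v{c}evi\'c's walk from $\beta$ to $\eta$ is the sequence $\Tr(\eta,\beta)=\langle\beta_i\mid i<\omega\rangle$, where $\beta_0:=\beta$, $\beta_{i+1}:=\min(C_{\beta_i}\setminus\eta)$ if $\beta_i>\eta$, and $\beta_{i+1}:=\eta$ otherwise. The least $i$ with $\beta_i=\eta$ is $\rho_2(\eta,\beta)$.

For $\delta\in\acc(\kappa)$ and $\beta\ge\delta$, let $n(\delta,\beta)$ be the least $n$ such that $C_{\Tr(\delta,\beta)(n)}\cap\delta$ is cofinal in $\delta$. Write
$$\delta\lhd_\Lambda\beta\quad\text{iff}\quad\Lambda<\delta\text{ and }C_{\Tr(\delta,\beta)(i)}\cap\delta\s\Lambda\text{ for all }i<n(\delta,\beta).$$
The following standard fact is immediate from the definitions.

\begin{fact}\label{basic} Let $\delta\in\acc(\kappa)$ and $\beta\ge\delta$. Then $\delta\lhd_\Lambda\beta$ holds for a nonempty final segment of ordinals $\Lambda<\delta$. If $\delta\lhd_\Lambda\beta$ and $\Lambda\le\eta<\delta$, then $\Tr(\eta,\beta)(i)=\Tr(\delta,\beta)(i)$ for all $i\le n(\delta,\beta)$.
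\end{fact}

Nontriviality will be used only through the next lemma, a variation on the usual proof of Solovay's splitting theorem (compare \cite[Theorem~3.15]{IR2}).

\begin{lemma}\label{gaps} Suppose that $\vec C$ is nontrivial, $T\s\acc(\kappa)$ is stationary, and $\langle\gamma_\delta\mid\delta\in T\rangle$ satisfies $\sup(C_{\gamma_\delta}\cap\delta)=\delta$ for all $\delta\in T$. Then for all but boundedly many $\eta<\kappa$ there are $\kappa$ many $\xi$ for which $\{\delta\in T\setminus(\eta+1)\mid\min(C_{\gamma_\delta}\setminus\eta)=\xi\}$ is stationary.
\end{lemma}
\begin{proof} Suppose that the set $A$ of counterexamples $\eta$ is cofinal. By Fodor's lemma, for each $\eta\in A$ there are $\zeta_\eta<\kappa$ and a club $D_\eta\s\kappa\setminus(\eta+1)$ such that $\min(C_{\gamma_\delta}\setminus\eta)<\zeta_\eta$ for all $\delta\in T\cap D_\eta$. Consider the club
$$D:=\{\alpha\in\acc^+(A)\mid\forall\eta\in A\cap\alpha\,(\zeta_\eta<\alpha\ \&\ \alpha\in D_\eta)\}.$$
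If $\delta\in T\cap D$ and $\alpha\in D\cap\delta$, then $C_{\gamma_\delta}$ meets $[\eta,\alpha)$ for every $\eta\in A\cap\alpha$, so that $\alpha\in C_{\gamma_\delta}$. Thus $D\cap\delta\s C_{\gamma_\delta}$ for all $\delta\in T\cap D$, and $\vec C$ is trivial.
\end{proof}

As in \cite[Theorem~4.1]{IR2}, general ideals reduce to the bounded one.

\begin{lemma}\label{transfer} Suppose that $c:[\kappa]^2\rightarrow\kappa$ is such that for all $A,B\in[\kappa]^\kappa$ and $g:A\rightarrow\kappa$ there is $(\eta,\beta)\in A\circledast B$ with $c(\eta,\beta)=g(\eta)$. Then $c$ witnesses $\onto^+([\kappa]^\kappa,\J,\kappa)$.
\end{lemma}
\begin{proof} Otherwise, there are $J\in\J$, $B\in J^+$, $A\in[\kappa]^\kappa$ and $g:A\rightarrow\kappa$ such that $N_\eta:=\{\beta\in B\setminus(\eta+1)\mid c(\eta,\beta)=g(\eta)\}$ is in $J$ for all $\eta\in A$. By recursion on $i<\kappa$, pick $\eta_i\in A$ above $\beta_j$ for all $j<i$, and then $\beta_i\in B\setminus\bigcup_{j\le i}N_{\eta_j}$ above $\eta_i$. If $\eta_j<\beta_i$, then $j\le i$, so that $c(\eta_j,\beta_i)\neq g(\eta_j)$. This contradicts the hypothesis.
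\end{proof}

\begin{fact}[Shelah's club guessing {\cite[Chapter~III]{Shg}}]\label{cg} If $\theta$ and $\mu$ are infinite regular cardinals with $\theta^+<\mu$, then there is a family of $\mu$ many subsets of $\mu$ of order-type $\theta$ such that every club in $\mu$ includes one of them.
\end{fact}

For a set of ordinals $Z$, let $p_Z(\xi):=\sup(\otp(Z\cap\xi))$. If $\xi$ lies strictly between the $\tau^{\text{th}}$ element of $Z$ and the next one, then $p_Z(\xi)=\tau$. So, for an infinite cardinal $\theta$,
\begin{equation}\label{proj}
\otp(Z)=\theta\ \&\ Z\s\acc^+(X)\quad\implies\quad p_Z[X\cap\sup(Z)]=\theta.
\end{equation}

\section{Successor cardinals}\label{successors}
This section is devoted to Theorem~\ref{thma}, whose hypotheses are assumed throughout. By Lemma~\ref{transfer}, it is enough to prove the following.

\begin{thm}\label{main} There is a colouring $c:[\kappa]^2\rightarrow\kappa$ such that for all $A,B\in[\kappa]^\kappa$ and $g:A\rightarrow\kappa$ there is $(\eta,\beta)\in A\circledast B$ with $c(\eta,\beta)=g(\eta)$.
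\end{thm}

The plan is to find a walk that visits an ordinal $\xi\ge g(\eta)$ and whose labels encode the index of $g(\eta)$ in a fixed enumeration of $\xi+1$. The walk is then prolonged upwards, so that its labels also indicate at which steps this information is to be read.

We shall often use the following pigeonhole principle: \emph{a function from a limit ordinal $\alpha$ to a limit ordinal of a different cofinality is bounded on some cofinal subset of $\alpha$.}

\subsection{Labelled walks}
\begin{lemma}\label{setup} There are a nontrivial $C$-sequence $\vec C$, a set $\Gamma\s\acc(\kappa)$, a map $\ell:\kappa\rightarrow\lambda$ and an infinite regular cardinal $\sigma\neq\cf(\lambda)$ such that:
\begin{enumerate}[(a)]
\item if $\delta\in\Gamma\cap\acc(C_\gamma)$, then $C_\gamma\cap\delta=C_\delta$ and $\ell(\gamma)=\ell(\delta)$;
\item $\Gamma_i:=\{\delta\in\Gamma\mid\ell(\delta)=i\}$ is stationary for every $i<\lambda$;
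\item $\Gamma\cap E^\kappa_\sigma$ is stationary, and if $\lambda$ is regular, then so is $\Gamma\cap E^\kappa_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
$\br$ Suppose that $\vec C$ is a $\square(\kappa)$-sequence. If a club $D$ witnessed its triviality, then coherence would give $D\cap\delta\s C_\delta$ for all $\delta\in\acc(D)$, and $\bigcup_{\delta\in\acc(D)}C_\delta$ would be a thread. So $\vec C$ is nontrivial. By Lemma~\ref{gaps}, there are $\eta<\kappa$ and distinct ordinals $\langle\xi_i\mid i<\lambda\rangle$, each equal to $\min(C_\delta\setminus\eta)$ for stationarily many $\delta$. Let $\ell(\gamma):=i$ if $\xi_i$ is the least element of $C_\gamma\setminus\eta$, and $\ell(\gamma):=0$ if there is no such $i$. Let $\Gamma:=\acc(\kappa)\setminus(\eta+1)$. As $\kappa\ge\aleph_2$, any $\sigma\in\{\aleph_0,\aleph_1\}\setminus\{\cf(\lambda)\}$ will do.

$\br$ Otherwise, there is a nonreflecting stationary $S\s E^\kappa_\sigma$ for some regular $\sigma\neq\cf(\lambda)$. For every limit $\gamma$, choose $C_\gamma$ of order-type $\cf(\gamma)$ with $\acc(C_\gamma)\cap S=\emptyset$, and let $C_{\gamma+1}:=\{\gamma\}$ for all $\gamma$. The order-types are at most $\lambda$, so $\vec C$ is nontrivial. Let $\Gamma:=S\cup E^\kappa_\lambda$, the second set being empty if $\lambda$ is singular. Then Clause~(a) is vacuous, and $\ell$ may be taken from any partition of $\Gamma$ into $\lambda$ many stationary sets.
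\end{proof}

Fix these objects. A \emph{word} is an element of ${}^{<\omega}\lambda$, and its entries are \emph{letters}. For $\eta<\beta<\kappa$, and for $\delta\in\Gamma$ with $\delta\le\beta$, let
\begin{align*}
w(\eta,\beta)&:=\langle\ell(\Tr(\eta,\beta)(i))\mid i<\rho_2(\eta,\beta)\rangle,\\
u(\delta,\beta)&:=\langle\ell(\Tr(\delta,\beta)(i))\mid i<n(\delta,\beta)\rangle,\\
L(\delta,\beta)&:=\im(u(\delta,\beta))\cup\{\ell(\delta)\}.
\end{align*}

\begin{lemma}\label{concat} Suppose that $\delta\in\Gamma$, $\delta\lhd_\Lambda\beta$ and $\Lambda\le\eta<\delta$. Let $n:=n(\delta,\beta)$.
\begin{enumerate}[(1)]
\item For every $i<\omega$,
$$\ell(\Tr(\eta,\beta)(n+i))=\ell(\Tr(\eta,\delta)(i))\quad\text{and}\quad\Tr(\eta,\beta)(n+i+1)=\Tr(\eta,\delta)(i+1).$$
So $w(\eta,\beta)=u(\delta,\beta)\conc w(\eta,\delta)$, and $L(\delta,\beta)\s\im(w(\eta,\beta))$.
\item If also $\eta\in\Gamma$ and $\eta\lhd_\Lambda\delta$, then $\eta\lhd_\Lambda\beta$, $u(\eta,\beta)=u(\delta,\beta)\conc u(\eta,\delta)$, and $L(\delta,\beta)\s L(\eta,\beta)$.
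\end{enumerate}
\end{lemma}
\begin{proof} By Fact~\ref{basic}, the walk from $\beta$ to $\eta$ follows the walk to $\delta$ up to $\gamma:=\Tr(\delta,\beta)(n)$. Either $\gamma=\delta$ or $\delta\in\acc(C_\gamma)$. In both cases $\ell(\gamma)=\ell(\delta)$ and $C_\gamma\cap\delta=C_\delta$, so the next step is $\min(C_\delta\setminus\eta)$. This gives (1).

In the situation of (2), the same description shows that $n(\eta,\beta)=n+n(\eta,\delta)$, and gives the first two assertions. For the third, we need $\ell(\delta)\in L(\eta,\delta)$. If $n(\eta,\delta)>0$, then $\ell(\delta)$ is the first letter of $u(\eta,\delta)$. If not, then $\eta\in\acc(C_\delta)$, and so $\ell(\delta)=\ell(\eta)$.
\end{proof}

\begin{lemma}\label{letters} Let $B\in[\kappa]^\kappa$.
\begin{enumerate}[(1)]
\item For every $i<\lambda$ and all large enough $\Lambda<\kappa$, there are stationarily many $\gamma\in\Gamma_i$ such that $\gamma\lhd_\Lambda\beta$ for some $\beta\in B$ above $\gamma$.
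\item For all large enough $\delta\in\Gamma$, for every $i<\lambda$ there is $\beta\in B$ above $\delta$ with $i\in L(\delta,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof} Clause~(1) follows from Fact~\ref{basic} and Fodor's lemma. For (2), fix $\Lambda_0$ that is large enough in the sense of (1) for all $i<\lambda$. Given $\delta\in\Gamma$ above $\Lambda_0$ and $i<\lambda$, pick $\gamma\in\Gamma_i$ above $\delta$ and $\beta\in B$ with $\gamma\lhd_{\Lambda_0}\beta$. For some $\Lambda\in[\Lambda_0,\delta)$ we have $\delta\lhd_\Lambda\gamma\lhd_\Lambda\beta$, and so $i\in L(\gamma,\beta)\s L(\delta,\beta)$.
\end{proof}

\subsection{Passing $\lambda$ many values through one ordinal}
In Lemma~\ref{letters}(2), the least $\Lambda$ with $\delta\lhd_\Lambda\beta$ depends on $i$. We now remove this dependence, at the price of a decoding function $F:\lambda^3\rightarrow\lambda$.

If $\lambda$ is regular, let $F(\varepsilon,j,i):=i$. If $\lambda$ is singular, then for each infinite regular $\varepsilon<\lambda$, let $\langle Z_{\varepsilon,j}\mid j<\varepsilon^{++}\rangle$ be given by Fact~\ref{cg} for $(\theta,\mu):=(\varepsilon,\varepsilon^{++})$, and choose $F$ so that $F(\varepsilon,j,i)=p_{Z_{\varepsilon,j}}(i)$ whenever $Z_{\varepsilon,j}$ is defined.

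\begin{defn} Let $B\in[\kappa]^\kappa$ and $\varepsilon\le\lambda$. A pair $(\Lambda,T)$ \emph{carries $\varepsilon$ from $B$} if $T\s\Gamma$ is stationary, and for all $\delta\in T$ and $k<\varepsilon$ there is $\beta\in B$ with $\delta\lhd_\Lambda\beta$ and $k\in F[L(\delta,\beta)^3]$.
\end{defn}

\begin{lemma}\label{key} For every $B\in[\kappa]^\kappa$, some pair carries $\lambda$ from $B$.
\end{lemma}
\begin{proof} For all large enough $\delta\in\Gamma$ and all $i<\lambda$, use Lemma~\ref{letters}(2) to fix $\beta_{\delta,i}\in B$ with $i\in L(\delta,\beta_{\delta,i})$.

\begin{claim} For cofinally many $\varepsilon<\lambda$, some pair carries $\varepsilon$ from $B$.
\end{claim}
\begin{proof}
$\br$ Suppose that $\lambda$ is regular, and let $\varepsilon<\lambda$. For each large enough $\delta\in\Gamma\cap E^\kappa_\lambda$, as $\varepsilon<\cf(\delta)$, there is $\Lambda<\delta$ with $\delta\lhd_\Lambda\beta_{\delta,k}$ for all $k<\varepsilon$. By Fodor's lemma, one $\Lambda$ works for stationarily many $\delta$.

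$\br$ Suppose that $\lambda$ is singular, and let $\varepsilon\in[\sigma,\lambda)$ be regular. For each large enough $\delta\in\Gamma\cap E^\kappa_\sigma$, the pigeonhole principle gives $\Lambda<\delta$ for which $W_\delta:=\{i<\varepsilon^{++}\mid\delta\lhd_\Lambda\beta_{\delta,i}\}$ is cofinal in $\varepsilon^{++}$. By \eqref{proj}, there is $j<\varepsilon^{++}$ with $F[\{\varepsilon\}\times\{j\}\times W_\delta]\supseteq\varepsilon$. Fix a stationary set $T_0$ of ordinals $\delta$ sharing the same $\Lambda$ and $j$.

It remains to add the letters $j$ and $\varepsilon$. Two applications of Lemma~\ref{letters}(1), first to $T_0$ and then to the resulting subset of $\Gamma_j$, yield $\Lambda'\ge\Lambda$ and a stationary $T\s\Gamma_\varepsilon$ such that for every $\delta\in T$ there are $\gamma\in\Gamma_j$ and $\delta_0\in T_0$ with $\delta<\gamma<\delta_0$ and $\delta\lhd_{\Lambda'}\gamma\lhd_{\Lambda'}\delta_0$. By Lemma~\ref{concat}(2), for every $i\in W_{\delta_0}$ we then have $\delta\lhd_{\Lambda'}\beta_{\delta_0,i}$ and $\{\varepsilon,j,i\}\s L(\delta,\beta_{\delta_0,i})$. So $(\Lambda',T)$ carries $\varepsilon$ from $B$.
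\end{proof}

Fix a cofinal $I\s\lambda$ of order-type $\cf(\lambda)$ and, for each $\varepsilon\in I$, a pair $(\Lambda_\varepsilon,T_\varepsilon)$ carrying $\varepsilon$ from $B$. Then $\Lambda^*:=\sup_{\varepsilon\in I}\Lambda_\varepsilon$ is less than $\kappa$.

Let $\delta\in\Gamma\cap E^\kappa_\sigma$ be above $\Lambda^*$. For each $\varepsilon\in I$, pick $\delta_\varepsilon\in T_\varepsilon$ above $\delta$. Since $\cf(\delta)\neq\cf(\lambda)$, there is $\Lambda\in[\Lambda^*,\delta)$ such that $\delta\lhd_\Lambda\delta_\varepsilon$ for cofinally many $\varepsilon\in I$. Given $k<\lambda$, take such an $\varepsilon$ above $k$, and then $\beta\in B$ with $\delta_\varepsilon\lhd_{\Lambda_\varepsilon}\beta$ and $k\in F[L(\delta_\varepsilon,\beta)^3]$. By Lemma~\ref{concat}(2), $\delta\lhd_\Lambda\beta$ and $k\in F[L(\delta,\beta)^3]$. Finally, by Fodor's lemma, one $\Lambda$ works for stationarily many $\delta$.
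\end{proof}

For each $\xi<\kappa$, fix a surjection $e_\xi:\lambda\rightarrow\xi+1$. For $s=(s_0,s_1,s_2,s_3)\in\omega^4$ and $\eta<\beta<\kappa$, writing $\beta_i$ for $\Tr(\eta,\beta)(i)$, let
$$c_s(\eta,\beta):=e_{\beta_{s_0+1}}\bigl(F(\ell(\beta_{s_1}),\ell(\beta_{s_2}),\ell(\beta_{s_3}))\bigr).$$
Let $s+n$ denote the result of adding $n$ to each coordinate of $s$. By Lemma~\ref{concat}(1),
\begin{equation}\label{shift}
\delta\in\Gamma\ \&\ \delta\lhd_\Lambda\beta\ \&\ \Lambda\le\eta<\delta\quad\implies\quad c_{s+n(\delta,\beta)}(\eta,\beta)=c_s(\eta,\delta).
\end{equation}

\begin{lemma}\label{guess} Let $A\in[\kappa]^\kappa$ and $g:A\rightarrow\kappa$. For $y<\lambda$ and $\beta<\kappa$, let
$$G_y(\beta):=\{\eta\in A\cap\beta\mid y\in\im(w(\eta,\beta))\ \&\ \exists s\in\omega^4\,(c_s(\eta,\beta)=g(\eta))\}.$$
Then there is a club $D\s\kappa$ such that $\sup(G_y(\delta))=\delta$ for all $\delta\in D$ and $y<\lambda$.
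\end{lemma}
\begin{proof} It suffices to show that for all $y<\lambda$ and $\alpha<\kappa$, the set $B:=\{\beta<\kappa\mid G_y(\beta)\s\alpha\}$ is bounded, since then the limit ordinals closed under these bounds form a club as required.

Suppose that $B$ is cofinal, and let $(\Lambda,T)$ carry $\lambda$ from $B$. By Lemma~\ref{letters}(1) applied to $T$, together with Lemma~\ref{concat}(2), we may replace this pair by one in which $T\s\Gamma_y$. By Lemma~\ref{gaps}, there are $\eta\in A$ above $\max\{\alpha,\Lambda\}$ and $\delta\in T$ above $\eta$ such that $\xi:=\min(C_\delta\setminus\eta)$ is at least $g(\eta)$. Pick $k<\lambda$ with $e_\xi(k)=g(\eta)$, and then $\beta\in B$ with $\delta\lhd_\Lambda\beta$ and $k\in F[L(\delta,\beta)^3]$.

By Lemma~\ref{concat}(1), $\xi=\Tr(\eta,\beta)(n(\delta,\beta)+1)$, and all elements of $L(\delta,\beta)$ occur in $w(\eta,\beta)$, including $y=\ell(\delta)$. So $\eta\in G_y(\beta)\setminus\alpha$, contradicting the fact that $\beta\in B$.
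\end{proof}

\subsection{Choosing the steps to be read}
We still have to compute $s$ from the pair $(\eta,\beta)$. Let $\nu:=\aleph_0$ if $\lambda$ is regular, and $\nu:=\sigma^+$ otherwise. Then $\nu$ is regular, $\nu^+\le\lambda$, and by Lemma~\ref{setup}(c), both $\Gamma\cap E^\kappa_{\neq\nu}$ and $\Gamma\cap E^\kappa_{\neq\nu^+}$ are stationary.

For $m<\nu$, call a word \emph{$m$-low} if it has no letter in the interval $[m,\nu)$. Call a set of words \emph{rich} if $\nu^+$ many elements of $\nu^+$ occur as letters of its members. The next lemma is a simple instance of the oscillation arguments of \cite{Sh572,Rin}.

\begin{lemma}\label{words} There is $d:{}^{<\omega}\lambda\rightarrow\omega^4$ with the following property. If $m<\nu$, $U$ and $V$ are rich sets of $m$-low words, and $t$ is a word in which $m$ occurs, then $d$ attains every value on $\{u\conc t\conc v\mid u\in U,\ v\in V\}$.
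\end{lemma}
\begin{proof} By Moore \cite{Moo} for $\nu=\aleph_0$, and by Rinot and Todor\v{c}evi\'c \cite{RT} in general, there is $o:[\nu^+]^2\rightarrow\omega^4$ with $o[X\circledast Y]=\omega^4$ for all cofinal $X,Y\s\nu^+$. For a word $w$, let $\|w\|:=\sup(\im(w)\cap\nu^+)$. If $w$ has a letter below $\nu$, write $w=w_0\conc w_1$, where $w_1$ starts at the first occurrence of the largest such letter, and let $d(w):=o(\|w_0\|,\|w_1\|)$, provided that $\|w_0\|<\|w_1\|$. In all other cases $d(w)$ is arbitrary.

Given $m,U,V,t$ as in the statement, every word $u\conc t\conc v$ is cut at a letter of $t$. So $d(u\conc t\conc v)=o(\|u\|,\|v\|)$ whenever $\|t\|<\|u\|<\|v\|$. By richness, $\{\|u\|\mid u\in U\}$ and $\{\|v\|\mid v\in V\}$ are cofinal in $\nu^+$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Define
$$c(\eta,\beta):=c_{d(w(\eta,\beta))}(\eta,\beta).$$
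Let $A,B\in[\kappa]^\kappa$ and $g:A\rightarrow\kappa$. We assemble the required walk from three parts.

\emph{The upper part.} For each large enough $\gamma\in\Gamma\cap E^\kappa_{\neq\nu^+}$ and each $x\in\nu^+\setminus\{\ell(\gamma)\}$, Lemma~\ref{letters}(2) provides $\beta\in B$ such that $x$ occurs in $u(\gamma,\beta)$. By the pigeonhole principle, we may thin these out to a set $B_\gamma\s B$ for which there are $\Lambda<\gamma$, $m_1<\nu$ and $n_\gamma<\omega$ such that:
\begin{itemize}
\item $\gamma\lhd_\Lambda\beta$ and $n(\gamma,\beta)=n_\gamma$ for all $\beta\in B_\gamma$;
\item $U_\gamma:=\{u(\gamma,\beta)\mid\beta\in B_\gamma\}$ is a rich set of $m_1$-low words.
\end{itemize}
Fix a stationary set $H$ of ordinals $\gamma$ sharing the same $\Lambda$ and $m_1$.

\emph{The lower part.} Let $D$ be given by Lemma~\ref{guess}. For $\delta\in D\cap\Gamma\cap E^\kappa_{\neq\nu}$ and $\alpha<\delta$, pick an element of $G_y(\delta)\setminus\alpha$ for each $y<\nu^+$. Thin these out to a set $A_{\delta,\alpha}\s A\cap[\alpha,\delta)$ for which there are $s_{\delta,\alpha}\in\omega^4$ and $m_{\delta,\alpha}<\nu$ such that:
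\begin{itemize}
\item $c_{s_{\delta,\alpha}}(\eta,\delta)=g(\eta)$ for all $\eta\in A_{\delta,\alpha}$;
\item $V_{\delta,\alpha}:=\{w(\eta,\delta)\mid\eta\in A_{\delta,\alpha}\}$ is a rich set of $m_{\delta,\alpha}$-low words.
\end{itemize}
As $\cf(\delta)\neq\nu$, the map $\alpha\mapsto m_{\delta,\alpha}$ is bounded on a cofinal subset of $\delta$. So we may fix $m\in[m_1,\nu)$ and a stationary set $T$ of such ordinals $\delta$, for each of which $m_{\delta,\alpha}\le m$ for cofinally many $\alpha<\delta$.

\emph{The middle part.} By Lemma~\ref{letters}(2) applied to $H$, there are $\delta\in T$ above $\Lambda$ and $\gamma\in H$ above $\delta$ with $m\in L(\delta,\gamma)$. Pick $\alpha\in[\Lambda,\delta)$ with $\delta\lhd_\alpha\gamma$ and $m_{\delta,\alpha}\le m$. The words in $V_{\delta,\alpha}$ are $m$-low and begin with $\ell(\delta)$. So $\ell(\delta)\neq m$, and hence $m$ occurs in $t:=u(\delta,\gamma)$.

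Let $N:=n_\gamma+n(\delta,\gamma)$. By Lemma~\ref{concat}, for all $\beta\in B_\gamma$ and $\eta\in A_{\delta,\alpha}$, we have $\delta\lhd_\alpha\beta$, $n(\delta,\beta)=N$, and
$$w(\eta,\beta)=u(\gamma,\beta)\conc t\conc w(\eta,\delta).$$
By Lemma~\ref{words}, we may choose $\beta\in B_\gamma$ and $\eta\in A_{\delta,\alpha}$ with $d(w(\eta,\beta))=s_{\delta,\alpha}+N$. Then, by \eqref{shift},
\[c(\eta,\beta)=c_{s_{\delta,\alpha}+N}(\eta,\beta)=c_{s_{\delta,\alpha}}(\eta,\delta)=g(\eta).\qedhere\]
\end{proof}

\section{Inaccessible cardinals}\label{inaccessibles}
Here no coherence is available. Each cofinal set is shattered by reading a certain step of the walk, but different sets may require different steps. We use club guessing to find one function that selects the right step on a large part of every given set.

\begin{proof}[Proof of Theorem~\ref{thmb}]
A colouring as in (2) witnesses $\ubd^+(\J,\kappa)$, so $(2)\implies(1)$ holds by \cite{IR2}. Replacing all its colours $\ge\theta$ by $0$ gives a witness to $\onto^{++}(\J,\theta)$.

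For $(1)\implies(2)$, we walk along a nontrivial $C$-sequence. For each regular uncountable $\theta<\kappa$, let $\mathcal Z_\theta$ be given by Fact~\ref{cg} with $\mu:=\kappa$. Suppose that $Z$ belongs to one of these families, $\eta<\sup(Z)$, and $\eta\le\eta'<\kappa$. For $\beta\ge\eta$, let $h_{\eta,Z}(\beta):=p_Z(\xi)$, where $\xi$ is the first term of $\Tr(\eta,\beta)$ that is below $\sup(Z)$. For $\beta\ge\eta'$, let
$$f_{\eta,Z,\eta'}(\beta):=\begin{cases}
\Tr(\eta',\beta)(n+1),&\text{if }h_{\eta,Z}(\beta)=n<\omega;\\
\tau,&\text{if }h_{\eta,Z}(\beta)=\omega+\tau,
\end{cases}$$
and let $f_{\eta,Z,\eta'}$ vanish below $\eta'$. Enumerate all of these functions as $\langle f_\zeta\mid\zeta<\kappa\rangle$. Let $c(\zeta,\beta):=f_\zeta(\beta)$ if this is less than $\beta$, and $c(\zeta,\beta):=0$ otherwise.

Let $\langle(J_i,B_i)\mid i<\theta\rangle$ be given. Allowing repetitions, we may assume that $\theta$ is a regular uncountable cardinal. For each $i<\theta$, at most $\kappa$ many sets of the form $B_i\cap f_\zeta^{-1}\{\tau\}$ lie in $J_i$. So, by $\kappa$-completeness, there is a cofinal $B_i'\s B_i$ that has bounded intersection with each of those. Consequently, if $B_i'\cap f_\zeta^{-1}\{\tau\}$ is cofinal, then $\tau\in\pos_c(\zeta,B_i,J_i)$.

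By Fact~\ref{basic} and Fodor's lemma, for each $i<\theta$ there are a stationary $T_i\s\acc(\kappa)$, $n_i<\omega$, $\Lambda_i<\kappa$, and elements $\beta^i_\delta\in B_i'\setminus\delta$ for $\delta\in T_i$, such that $\delta\lhd_{\Lambda_i}\beta^i_\delta$ and $n(\delta,\beta^i_\delta)=n_i$. Let $\gamma^i_\delta:=\Tr(\delta,\beta^i_\delta)(n_i)$. Whenever $\Lambda_i\le\eta<\delta\in T_i$,
\begin{equation}\label{step}
\Tr(\eta,\beta^i_\delta)(n_i)=\gamma^i_\delta\ge\delta\quad\text{and}\quad\Tr(\eta,\beta^i_\delta)(n_i+1)=\min(C_{\gamma^i_\delta}\setminus\eta).
\end{equation}

By Lemma~\ref{gaps}, there is $\eta\ge\sup_{i<\theta}\Lambda_i$ such that, for every $i<\theta$, the set $X_i$ of all $\xi$ for which
$$T_{i,\xi}:=\{\delta\in T_i\setminus(\eta+1)\mid\min(C_{\gamma^i_\delta}\setminus\eta)=\xi\}$$
is stationary has size $\kappa$. Pick $Z\in\mathcal Z_\theta$ included in the club $\bigcap_{i<\theta}\acc^+(X_i)$, noting that $\min(Z)>\eta$. If $\xi\in X_i\cap\sup(Z)$, then \eqref{step} gives $h_{\eta,Z}(\beta^i_\delta)=p_Z(\xi)$ for every $\delta\in T_{i,\xi}$ above $\sup(Z)$. So, by \eqref{proj}, for all $i,\tau<\theta$, the set
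$$T_i^\tau:=\{\delta\in T_i\setminus(\eta+1)\mid h_{\eta,Z}(\beta^i_\delta)=\tau\}$$
is stationary.

Now pick $\eta'\ge\eta$ satisfying the conclusion of Lemma~\ref{gaps} for each of the sequences $\langle\gamma^i_\delta\mid\delta\in T_i^{n_i}\rangle$, $i<\theta$. Let $\zeta$ be such that $f_\zeta=f_{\eta,Z,\eta'}$, and let $i<\theta$. For $\delta\in T_i^{n_i}$ above $\eta'$, \eqref{step} gives $f_\zeta(\beta^i_\delta)=\min(C_{\gamma^i_\delta}\setminus\eta')$, so $\kappa$ many values are attained by $f_\zeta$ on cofinal subsets of $B_i'$. For $\tau<\theta$ and $\delta\in T_i^{\omega+\tau}$ above $\eta'$, we have $f_\zeta(\beta^i_\delta)=\tau$, so every $\tau<\theta$ is attained on a cofinal subset of $B_i'$, too. Thus the row $\zeta$ is as required.
\end{proof}

\section{A consistent failure}\label{failure}
We now prove Theorem~\ref{thmc}. The outline is that of Woodin's argument for the failure of diamond at an inaccessible, which Ben-Neria and Zhang \cite[\S3]{BZ} extended to approximating diamonds. The additional ingredient is Lemma~\ref{avoid}.

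Let $\kappa$ be supercompact. After Laver's preparation \cite{Lav} and a ${<}\kappa$-directed-closed Hechler-type forcing as in \cite{CS}, we may assume that also $\mathfrak b_\kappa>\kappa^+$. From a $2^\kappa$-supercompactness embedding $j$, derive the measure sequence $u$ of length $\kappa^+$ given by $u(0):=\kappa$ and $u(i):=\{X\s V_\kappa\mid u\restriction i\in j(X)\}$ for $i>0$.

A measure sequence $v$ has a critical point $\kappa(v):=v(0)$. If $\lh(v)>1$, then the intersection $\mathcal F(v)$ of its measures is a $\kappa(v)$-complete normal filter, and $v$ has an associated Radin forcing $\mathbb R_v$. Its conditions have the form $s\conc(v,X)$, where $X\in\mathcal F(v)$ and the \emph{stem} $s$ is a finite sequence of similar pairs with increasing critical points; sequences of length $1$ are paired with the empty set. An extension shrinks the sets and inserts new pairs $(w,X_w)$, where $w$ and the elements of $X_w$ come from the set of the next old pair. It is \emph{direct} if nothing is inserted.

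The set $\mathcal U$ of measure sequences $v\in V_\kappa$ with $\kappa(v)$ strongly inaccessible and $\lh(v)<\kappa(v)^+$ is in $\mathcal F(u)$, and below $u$ we only use sequences from $\mathcal U$. We need the following standard facts \cite[\S5.1]{Git}.
\begin{enumerate}[(R1)]
\item Every statement of the forcing language of $\mathbb R_v$ is decided by a direct extension of any given condition.
\item Below a condition with $v$ in its stem, where $\lh(v)>1$, $\mathbb R_u$ is the product of a cone of $\mathbb R_v$ and a cone of $\mathbb R_u$ involving only sequences above $\kappa(v)$.
\item If $G\s\mathbb R_u$ is generic, then the critical points of the sequences in stems from $G$ form a club $C_G\s\kappa$, whose accumulation points come from the sequences of length greater than $1$.
\item As $\lh(u)=\kappa^+$, $\kappa$ remains strongly inaccessible in $V[G]$. If $1<\lh(v)<\kappa(v)^+$, then $\mathbb R_v$ makes $\kappa(v)$ singular.
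\end{enumerate}
In particular, $\acc(C_G)$ witnesses that $\kappa$ is not Mahlo in $V[G]$.

\begin{lemma}\label{avoid} Suppose that $v\in\mathcal U$, $\lh(v)>1$, $\beta:=\kappa(v)$, and $\dot f$ is an $\mathbb R_v$-name for a function from $\beta$ to $\beta$. Then there is $h:\beta\rightarrow\beta$ such that, for every ground model function $g:\beta\rightarrow\beta$ with $h<^*g$, $\mathbb R_v$ forces that $\{\eta<\beta\mid\dot f(\eta)=g(\eta)\}$ is bounded in $\beta$.
\end{lemma}
\begin{proof} For $\eta<\beta$, let $S_\eta$ be the set of stems all of whose critical points are at most $\eta$. Then $|S_\eta|<\beta$. Conditions with the same stem are compatible, so for each $s\in S_\eta$ there is at most one $\alpha$ such that some condition $s\conc(v,X)$ forces $\dot f(\eta)=\alpha$. Let $h(\eta)<\beta$ exceed all these values.

Suppose that $g(\eta)>h(\eta)$ for all $\eta\in[\eta_0,\beta)$. For $\eta<\beta$ and $s\in S_\eta$, pick $X_{s,\eta}\in\mathcal F(v)$ such that, if possible, $s\conc(v,X_{s,\eta})$ forces $\dot f(\eta)\neq g(\eta)$. By completeness and normality,
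$$X:=\{w\in\mathcal U\cap V_\beta\mid\forall\eta<\kappa(w)\,\forall s\in S_\eta\,(w\in X_{s,\eta})\}$$
is in $\mathcal F(v)$. So the conditions $p=t\conc(v,Y)$ with $Y\s X$ are dense. It suffices to show that such a $p$ forces $\dot f(\eta)\neq g(\eta)$ whenever $\eta\ge\eta_0$ and $t\in S_\eta$.

Suppose that an extension $q$ of $p$ forces $\dot f(\eta)=g(\eta)$. After shrinking sets, we may write $q=s\conc r\conc(v,Y')$, where $s\in S_\eta$, and all sequences that appear in $r$, in the sets of $r$, or in $Y'$ have critical point above $\eta$. As $t\in S_\eta$, these sequences belong to $Y$, and hence to $X_{s',\eta}$ for every $s'\in S_\eta$.

By (R1), some direct extension $s'\conc(v,Y'')$ of $s\conc(v,Y')$ decides whether $\dot f(\eta)=g(\eta)$. Since $s'\in S_\eta$ and $g(\eta)>h(\eta)$, the decision is negative. Therefore $s'\conc(v,X_{s',\eta})$ forces $\dot f(\eta)\neq g(\eta)$. But $s'\conc r\conc(v,Y')$ extends both this condition and $q$, which is absurd.
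\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $G\s\mathbb R_u$ be generic, and let $c:[\kappa]^2\rightarrow\kappa$ be in $V[G]$. We shall find $g':\kappa\rightarrow\kappa$ and a stationary set $B$ of ordinals closed under $g'$ such that $c(\eta,\beta)\neq g'(\eta)$ for all $\eta<\beta\in B$. Values $c(\eta,\beta)\ge\beta$ are irrelevant to this, so we may assume that $c$ has a name $\dot c$ that is forced to be an upper-regressive colouring.

Work in $V$. Let $v\in\mathcal U$ have length greater than $1$, and factor $\mathbb R_u$ at $v$ as in (R2). For $q\in\mathbb R_v$ and $\eta,\alpha<\kappa(v)$, consider the statement ``$q\Vdash_{\mathbb R_v}\dot c(\eta,\kappa(v))=\alpha$'' in the forcing language of the upper factor. There are fewer than $\kappa$ such statements, so by (R1) and completeness, a single condition $(u,A_v)$ decides them all. These decisions define an $\mathbb R_v$-name $\dot f_v$ for a function from $\kappa(v)$ to $\kappa(v)$ such that
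$$q_v:=\langle(v,\mathcal U\cap V_{\kappa(v)}),(u,A_v)\rangle\ \Vdash\ \forall\eta<\kappa(v)\,(\dot c(\eta,\kappa(v))=\dot f_v(\eta)).$$
Let $h_v$ be given by Lemma~\ref{avoid} for $\dot f_v$.

For $1<i<\kappa^+$, the value of $j(v\mapsto h_v)$ at $u\restriction i$ is a function from $\kappa$ to $\kappa$. As $\mathfrak b_\kappa>\kappa^+$, some $g:\kappa\rightarrow\kappa$ eventually dominates all of them. Let $A$ be the set of $w\in\mathcal U$ such that:
\begin{itemize}
\item if $\lh(w)>1$, then $\kappa(w)$ is closed under $g$ and $h_w<^*g\restriction\kappa(w)$;
\item $w\in A_v$ for all $v\in\mathcal U$ with $\lh(v)>1$ and $\kappa(v)<\kappa(w)$.
\end{itemize}
Then $A\in\mathcal F(u)$, using $j(g)\restriction\kappa=g$ for the first requirement, and completeness and normality for the second.

By density, $G$ contains a condition $t\conc(u,A')$ with $A'\s A$. Let $\beta\in\acc(C_G)$ be above $t$, and let $v$ be the sequence with $\kappa(v)=\beta$ that appears in a stem from $G$. Then $v\in A$, and $q_v\in G$ by the second requirement. So $\beta$ is closed under $g$, and by the choice of $h_v$, the set $\{\eta<\beta\mid c(\eta,\beta)=g(\eta)\}$ is bounded in $\beta$.

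Work in $V[G]$. By Fodor's lemma, there are an infinite cardinal $\mu<\kappa$ and a stationary set $B_0\s\kappa\setminus\mu^+$ of ordinals closed under $g$ such that $c(\eta,\beta)\neq g(\eta)$ whenever $\mu\le\eta<\beta\in B_0$. For each $\beta\in B_0$, some $\alpha<\mu^+$ is missing from $c[\mu\times\{\beta\}]$. Fix one $\alpha$ that works for all $\beta$ in a stationary $B\s B_0$. Let $g'$ have the constant value $\alpha$ below $\mu$, and agree with $g$ elsewhere. Then $g'$ and $B$ are as sought.
\end{proof}

\end{document}
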